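\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Explicit matrix Nullstellensatz]{An explicit real and quaternionic Nullstellensatz for matrix polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cimpri\v c's Nullstellensatz for real and quaternionic matrix polynomials describes
the vanishing ideal of a set of directional zeros as the smallest real left ideal
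containing the equations. We replace this description by explicit identities.
For $n\times n$ matrices in $d$ variables, $\min(n,d)$ identities of Dubois--Risler
type always suffice, and this number is optimal for all $n$ and $d$.
We also give $n$ identities in closed form, with degree bounds, and we bound the
number of steps needed to reach the real radical. This answers a recent question of
Cimpri\v c. A version of the bound $n$ holds in every ring with involution that
satisfies the standard identity of degree $2n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Real Nullstellensatz}
This paper looks for the matrix analogue of the identity in the next theorem.
We write $\RR[x]=\RR[x_1,\ldots,x_d]$, and $Z(p)\subseteq\RR^d$ is the zero set of $p\in\RR[x]$.

\begin{mainthm}[Real Nullstellensatz, \cite{dub,ris}]
\label{thma}
For $p,q\in\RR[x]$ the following are equivalent:
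\begin{enumerate}
\item $q$ vanishes on $Z(p)$.
\item $q^{2e}+s=\lambda p$ for some integer $e\ge0$, some $\lambda\in\RR[x]$ and some sum of squares $s\in\RR[x]$.
\end{enumerate}
\end{mainthm}

Suppose that $p$ and $q$ have degree at most $\Delta$, where $\Delta\ge2$.
Lombardi, Perrucci and Roy \cite[Section 1.4]{lpr} proved that the identity can be chosen
so that $2e$ and the degrees of its three terms are at most
$$\beta(d,\Delta):=2^{2^{\left(2^{\Delta^{4^d}}+2^{2^d}\Delta^{16^d\operatorname{bit}(\Delta)}\right)}},$$
where $\operatorname{bit}(\Delta)$ is the number of binary digits of $\Delta$.
(The bound on $2e$ follows from the bound on degrees, unless $q$ is constant, in which case we can take $e\le1$.)
Any better bound can be substituted for $\beta$ throughout the paper.

\subsection{Real and quaternionic matrix polynomials}
Let $\DD$ be one of $\RR,\CC,\HH$. Except where we discuss general rings, we put
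$$A=M_n(\DD\otimes_\RR\RR[x]).$$
The involution is the conjugate transpose, and the variables are central and self-adjoint.
We regard $\RR[x]$ as a ring of scalar matrices, and write $\Sigma$ for the set of finite
sums of elements $G^\ast G$ with $G\in A$. For a left ideal $I$ of $A$ let
\begin{align*}
V(I)&=\{(a,\vv)\in\RR^d\times\DD^n\mid P(a)\vv=0\text{ for all }P\in I\},\\
\widehat I&=\{Q\in A\mid Q(a)\vv=0\text{ for all }(a,\vv)\in V(I)\}.
\end{align*}

A left ideal $I$ of a ring with involution is \textit{real} if $\sum_iH_i^\ast H_i\in I$
forces every $H_i$ into $I$. It is \textit{strongly real} if the same holds under the
assumption $\sum_iH_i^\ast H_i\in I+I^\ast$. This is the terminology of \cite{c22};
in \cite{c26b} the two notions are called weakly real and real.
The result that we improve is the following.

\begin{mainthm}[Cimpri\v c, \cite{c22}]
\label{thmb}
Let $\DD$ be $\RR$ or $\HH$. For every left ideal $I$ of $A$, the smallest real left ideal containing $I$ is $\widehat I$.
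\end{mainthm}

\subsection{Earlier work}
\label{earlier}
For real matrices and strongly real ideals, Theorem \ref{thmb} was proved in \cite{chmn} for
$d=1$ and in \cite{c13} for all $d$. For quaternions and $n=1$ it is due to Alon and Paran \cite{ap}.
It has recently been extended to finitely generated modules and coherent sheaves \cite{c26a},
and a theory for rings with a polynomial identity (PI rings) is developed in \cite{c26b}.
Aryapoor's explicit Nullstellensatz \cite{ary} concerns a different problem, in which
polynomials are evaluated at commuting quaternions.

Theorem \ref{thmb} and its extensions describe $\widehat I$ as the limit of a process.
Let $\alpha(I)$ be the left ideal generated by all $H_i$ that occur in a sum
$\sum_iH_i^\ast H_i\in I$. The chain
\begin{equation}
\label{chain}
I\subseteq\alpha(I)\subseteq\alpha^2(I)\subseteq\cdots
\end{equation}
reaches $\widehat I$ because $A$ is Noetherian. This gives no counterpart of the identity in
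Theorem \ref{thma}, and no estimate. For submodules of free modules over polynomial rings,
\cite[Section 12]{c26a} asks whether the length of such chains can be bounded effectively in terms of
the rank, the number of variables, and the number and degrees of the generators.

The earlier argument closest to ours is the proof in \cite{c13}. It is an induction on $n$ by
Gaussian elimination, and it invokes Theorem \ref{thma} at $n$ nested levels.
Thus the sufficiency of $n$ levels is implicit there for $\DD=\RR$. That process branches
over all matrix entries and doubles the degrees at each level.
We use instead the polynomials that express the Moore--Penrose inverse through the
Cayley--Hamilton theorem; see \cite{dec,dgl}.

\subsection{Explicit Matricial Nullstellensatz}
Let $I$ be a left ideal of $A$ and let $Q\in A$. A \textit{certificate of length $\ell$}
for $Q$ over $I$ is a sequence $Q_0,\ldots,Q_\ell$ in $A$ such that $Q-Q_0\in I$, $Q_\ell=0$ and
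\begin{equation}
\label{cert}
(Q_j^\ast Q_j)^{k_j}+S_j\in I+AQ_{j+1}\qquad(j=0,\ldots,\ell-1)
\end{equation}
for some integers $k_j\ge1$ and some $S_j\in\Sigma$.

For generators $P_1,\ldots,P_m$ of $I$ put $T=\sum_iP_i^\ast P_i$. Let $\sigma_j(a)$ be the
$j$-th elementary symmetric function of the $n$ eigenvalues of $T(a)$, with $\sigma_0=1$ and
$\sigma_{n+1}=0$. We will see that $\sigma_j\in\RR[x]$. Define
\begin{equation}
\label{uj}
U_j=\sigma_j-\sigma_{j-1}T+\cdots+(-1)^jT^j\qquad(j=0,\ldots,n).
\end{equation}
Our main result is Theorem \ref{thmc}. It is prepared in Sections \ref{sec2} and \ref{sec3}
and proved in Section \ref{sec4}. The proof does not use Theorem \ref{thmb}, and gives it as a corollary.

\begin{mainthm}[Explicit Matricial Nullstellensatz]
\label{thmc}
Let $P_1,\ldots,P_m,Q\in A$ and let $I=\sum_iAP_i$. The following are equivalent:
\begin{enumerate}
\item $Q(a)\vv=0$ whenever $a\in\RR^d$ and $\vv\in\DD^n$ satisfy $P_i(a)\vv=0$ for all $i$.
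\item $Q$ has a certificate of length $\min(n,d)$ over $I$.
\item The sequence $QU_0,\ldots,QU_n$ is a certificate for $Q$ over $I$.
\end{enumerate}
\end{mainthm}

\subsection{Optimal length}
The number $\min(n,d)$ cannot be lowered, even if far more is allowed in each identity.
Let $E(I)$ be the left ideal generated by all $H_1,\ldots,H_r\in A$ (with $r$ arbitrary) such that
\begin{equation}
\label{round}
(H_1^\ast H_1+\cdots+H_r^\ast H_r)^k+S\in I+I^\ast
\end{equation}
for some $k\ge1$ and some $S\in A$ that is positive semidefinite at every point of $\RR^d$.
The operation $E$ is monotone, and $I\subseteq\alpha(I)\subseteq E(I)$.
The next theorem is proved in Section \ref{sec5}.

\begin{mainthm}
\label{thmd}
Let $n,d\ge1$ and $\ell=\min(n,d)$.
\begin{enumerate}
\item $E^\ell(I)=\widehat I$ for every left ideal $I$ of $A$.
\item There are $P\in A$ of degree $3$ and $Q\in A$ of degree $1$ such that, for $I=AP$,
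we have $Q\in\widehat I\setminus E^{\ell-1}(I)$. In particular, $Q$ has no certificate of length less than $\ell$ over $I$.
\end{enumerate}
\end{mainthm}

So a single identity, as in Theorem \ref{thma}, always suffices if and only if $n=1$ or $d=1$.

\subsection{Non-central quaternionic variables}
Let $\mathcal P_d$ be the ring of functions $\HH^d\to\HH$ generated by the constants and the
coordinates, with pointwise conjugation. Certificates in $M_n(\mathcal P_d)$ are defined as above.
The second quaternionic theorem of \cite{c22} takes the following form.

\begin{cor}
For $P_1,\ldots,P_m,Q\in M_n(\mathcal P_d)$ the following are equivalent:
\begin{enumerate}
\item $Q(a)\vv=0$ whenever $a\in\HH^d$ and $\vv\in\HH^n$ satisfy $P_i(a)\vv=0$ for all $i$.
\item $Q$ has a certificate of length $\min(n,4d)$ over the left ideal generated by the $P_i$.
\end{enumerate}
The equivalence fails for every smaller length.
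\end{cor}

\begin{proof}
By \cite[Theorem 5]{ap}, passing to real coordinates is a $\ast$-isomorphism from $\mathcal P_d$ onto
$\HH\otimes\RR[y_1,\ldots,y_{4d}]$. It is compatible with evaluation at points of $\HH^d=\RR^{4d}$.
Apply it entrywise and use Theorems \ref{thmc} and \ref{thmd}.
\end{proof}

\subsection{Effective Matricial Nullstellensatz}
Neuhaus \cite{neu} proved that the vanishing ideal of $Z(p)$, where $\deg p\le\Delta$ and $\Delta\ge2$,
has generators of degree at most $\gamma(d,\Delta)=\Delta^{2^{O(d^2)}}$. We take $\gamma(d,\Delta)\ge\Delta$.

\begin{mainthm}
\label{thme}
Let $I$ be generated by $P_1,\ldots,P_m\in A$ of degree at most $\delta$, where $\delta\ge1$.
\begin{enumerate}
\item Let $Q\in\widehat I$ have degree at most $\delta$, and put $Q_j=QU_j$ and $b=\beta(d,4n\delta)$.
There are identities
$$(Q_j^\ast Q_j)^{k_j}+S_j=G_jT+H_jQ_{j+1}\qquad(j=0,\ldots,n-1)$$
with $S_j\in\Sigma$, $G_j,H_j\in A$ and $1\le k_j\le b+1$, in which all four terms have degree at most $b+6n\delta$.
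\item Put $b'=\beta\bigl(d,2\gamma(d,2n\delta)\bigr)$. Then $\alpha^t(I)=\widehat I$ for
$$t=n\left(\lceil\log_2b'\rceil+2\right).$$
\end{enumerate}
\end{mainthm}

The proof is in Section \ref{sec6}. Neither bound depends on $m$.
Left ideals of $M_n(\RR[x])$ correspond to submodules of $\RR[x]^n$, and the chain defined with
$I+I^\ast$ in place of $I$ grows at least as fast as \eqref{chain}.
So claim (2) answers the question from subsection \ref{earlier} for the real radical.
Proposition \ref{hilbert} answers it for the semiprime radical.
We do not claim that these numerical bounds are sharp, and we prove degree bounds only for the
certificate of length $n$.

\subsection{Rings with a polynomial identity}
Let $\st_k=\sum_\pi\operatorname{sgn}(\pi)y_{\pi(1)}\cdots y_{\pi(k)}$ be the standard polynomial.
In any unital ring $R$ with involution, write $\rho(J)$ for the smallest real two-sided ideal
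containing a two-sided ideal $J$. For a left ideal $I$ and $f\in R$, consider the two-sided ideal
$$(I:f)=\{z\in R\mid zRf\subseteq I\}.$$
Let $F(I)$ be the left ideal generated by all $f$ with $f\in\rho((I:f))$.
The operation $F$ is monotone, and $I\subseteq F(I)$.

\begin{mainthm}
\label{thmf}
Let $R$ be a ring with involution that satisfies $\st_{2n}$. For every left ideal $I$ of $R$,
the smallest real left ideal containing $I$ is $F^n(I)$, and it is strongly real.
For $R=M_n(\RR[x_1,\ldots,x_n])$ the exponent $n$ cannot be lowered.
\end{mainthm}

By \cite[Theorem C]{c26b}, strongly real left ideals of a PI ring are intersections of strongly real
prime left ideals. Theorem \ref{thmf}, proved in Section \ref{sec7}, adds an optimal bound on the number
of steps, and it needs only the weaker notion of reality. In general rings the two notions differ
\cite[Theorem B]{c26b}.

\section{Sums of hermitian squares}
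\label{sec2}

Here we show how to turn one scalar identity into one matrix identity, and what can be deduced from the latter.

Let $b_1,\ldots,b_\kappa$ be the real basis of $M_n(\DD)$ that consists of the matrix units multiplied by the
standard basis elements of $\DD$. For $H=\sum_\nu h_\nu b_\nu\in A$ with $h_\nu\in\RR[x]$, put
$$\tau(H)=\kappa\sum_\nu h_\nu^2\in\RR[x].$$
Then $\tau(H^\ast)=\tau(H)$, and $\tau(H)$ has the same real zeros as $H$.

\begin{lem}
\label{cs}
Let $H\in A$, $B=H^\ast H$ and $\tau=\tau(H)$. Then $\tau^kB-B^{k+1}\in\Sigma$ for every $k\ge0$.
\end{lem}

\begin{proof}
With $X_\nu=h_\nu b_\nu$ we have
$$\tau-H^\ast H=\sum_{\mu<\nu}(X_\mu-X_\nu)^\ast(X_\mu-X_\nu)+\kappa\sum_\nu h_\nu^2(1-b_\nu^\ast b_\nu).$$
Each $1-b_\nu^\ast b_\nu$ is a self-adjoint idempotent, so $\tau-H^\ast H\in\Sigma$.
Likewise $\tau-HH^\ast\in\Sigma$. Now
$$\tau^kB-B^{k+1}=\sum_{i=1}^k\tau^{k-i}B^i(\tau-B).$$
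The factor $B^i(\tau-B)$ equals $B^r(\tau-H^\ast H)B^r$ if $i=2r$, and it equals
$B^rH^\ast(\tau-HH^\ast)HB^r$ if $i=2r+1$. Both lie in $\Sigma$, and $\tau$ is a central sum of squares.
\end{proof}

\begin{lem}
\label{step}
Let $H\in A$ vanish on $Z(c)$, where $c\in\RR[x]$. Then $\tau(H)^{2e}+s=\lambda c$ for some
$e,s,\lambda$ as in Theorem \ref{thma}. Every such identity gives
$$(H^\ast H)^{2e+1}+S=\lambda H^\ast(cH)\qquad\text{with }S\in\Sigma.$$
\end{lem}

\begin{proof}
The first claim is Theorem \ref{thma}. For the second, multiply by $B=H^\ast H$ and take
$S=\bigl(\tau(H)^{2e}B-B^{2e+1}\bigr)+sB$. This lies in $\Sigma$ by Lemma \ref{cs}.
\end{proof}

\begin{lem}
\label{halve}
Let $L$ be a left ideal of $A$. If $(H^\ast H)^k+S\in L$ with $k\ge1$ and $S\in\Sigma$, then
$H\in\alpha^t(L)$ for $t=\lceil\log_2k\rceil+1$.
\end{lem}

\begin{proof}
Put $H^{[2r]}=(H^\ast H)^r$ and $H^{[2r+1]}=H(H^\ast H)^r$. Then $(H^{[i]})^\ast H^{[i]}=H^{[2i]}$, and
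$H^{[i+1]}$ is a left multiple of $H^{[i]}$. The assumption gives $H^{[k]}\in\alpha(L)$.
Since $2^{t-1}\ge k$, also $H^{[2^{t-1}]}\in\alpha(L)$.
Each further application of $\alpha$ halves the index, and $H^{[1]}=H$.
\end{proof}

\begin{lem}
\label{sound}
For every left ideal $I$ of $A$ and every $t\ge0$ we have $E^t(I)\subseteq\widehat I$.
The left ideal $\widehat I$ is strongly real. If $Q$ has a certificate of length $\ell$ over $I$, then $Q\in E^\ell(I)$.
\end{lem}

\begin{proof}
Assume \eqref{round}, put $B=\sum_iH_i^\ast H_i$ and let $(a,\vv)\in V(I)$. Then
$\vv^\ast(B(a)^k+S(a))\vv=0$. Both matrices are positive semidefinite, so $B(a)\vv=0$ and
$H_i(a)\vv=0$ for all $i$. Hence $V(E(I))=V(I)$, which proves the first claim.
Applied to $\widehat I$, it gives $E(\widehat I)=\widehat I$, and the second claim follows.
Finally, downward induction in \eqref{cert} gives $Q_j\in E^{\ell-j}(I)$.
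\end{proof}

\section{Resolving sequences}
\label{sec3}

The certificates will come from polynomial matrices whose columns lie in the kernel of $T$ along a
suitable family of real algebraic sets. Fix $I=\sum_iAP_i$ and $T=\sum_iP_i^\ast P_i\in I$.
The kernel of $T(a)$ is the common kernel of the $P_i(a)$.

A \textit{resolving sequence of length $\ell$} consists of $c_0,\ldots,c_{\ell+1}\in\RR[x]$ and
$W_0,\ldots,W_\ell\in A$ such that $c_0=1$, $c_{\ell+1}=0$, and for $j=0,\ldots,\ell$:
\begin{enumerate}
\item[(R1)] $W_j-c_j\in I$,
\item[(R2)] $TW_j$ vanishes on $Z(c_{j+1})$.
\end{enumerate}

\begin{prop}
\label{resolve}
Take a resolving sequence of length $\ell$ and $Q\in\widehat I$, and put $Q_j=QW_j$. Then
$Q_j$ vanishes on $Z(c_{j+1})$, and $c_{j+1}Q_j\in I+AQ_{j+1}$ for $j<\ell$.
Moreover, $Q_0,\ldots,Q_\ell$ is a certificate for $Q$ over $I$.
\end{prop}

\begin{proof}
For $a\in Z(c_{j+1})$, the columns of $W_j(a)$ lie in $\ker T(a)$ by (R2), so $Q_j(a)=0$.
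In particular $Q_\ell=0$. By (R1), we have $Q-Q_0=Q(1-W_0)\in I$ and
$$c_{j+1}Q_j-c_jQ_{j+1}=Q\bigl(c_{j+1}(W_j-c_j)-c_j(W_{j+1}-c_{j+1})\bigr)\in I.$$
Lemma \ref{step} with $H=Q_j$ and $c=c_{j+1}$ now gives \eqref{cert}.
\end{proof}

We construct two resolving sequences. The first stratifies $\RR^d$ by the rank of $T$.

\begin{prop}
\label{byrank}
The functions $\sigma_j$ are polynomials, and $c_j=\sigma_j$, $W_j=U_j$ form a resolving sequence of length $n$.
If $\deg P_i\le\delta$ for all $i$, then $\sigma_j$ and $U_j$ have degree at most $2j\delta$.
\end{prop}

\begin{proof}
By the spectral theorem, which also holds over $\HH$ (see \cite{zhang}), $T(a)$ is unitarily similar to a
diagonal matrix with entries $\lambda_1\ge\cdots\ge\lambda_n\ge0$.
The power sum $\sum_r\lambda_r^i$ is the real part of the trace of $T(a)^i$.
It is therefore a real polynomial in $a$ of degree at most $2i\delta$.
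Newton's identities give the claims about $\sigma_j$, and \eqref{uj} gives the degree of $U_j$ and (R1).

If $\sigma_{j+1}(a)=0$, then $\lambda_r=0$ for all $r>j$. Hence
$$T(a)U_j(a)=T(a)\prod_{r=1}^j\bigl(\lambda_r-T(a)\bigr)=0,$$
which is (R2).
\end{proof}

The second sequence stratifies by dimension. The dimension of a real algebraic set is the Krull dimension of its
coordinate ring, and $\dim\emptyset=-1$.

\begin{prop}
\label{bydim}
There is a resolving sequence of length $d$.
\end{prop}

\begin{proof}
Starting from $c_{d+1}=0$, we construct $c_j$ and $W_j$ downwards, keeping $\dim Z(c_{j+1})\le j$.
Suppose that $c_{j+1}$ is given, and put $Y=Z(c_{j+1})$. We claim that there are $G\in A$ and $c\in\RR[x]$ with
\begin{equation}
\label{inner}
TGT=cT\ \text{ on }Y,\qquad\dim(Y\cap Z(c))\le j-1,
\end{equation}
and that we can take $c=1$ if $Y$ is finite.

If $Y$ is empty, this is trivial. Otherwise let $O$ be the coordinate ring of $Y$.
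It is reduced and Noetherian, so it embeds in its total ring of fractions $K$, which is a finite product of fields.
The ring $M_n(\DD\otimes_\RR K)$ is semisimple, hence von Neumann regular.
So it contains an element $X$ with $TXT=T$. Write $X=G/c$, where the image of $c$ is not a zero divisor in $O$.
Then $c$ lies in no minimal prime of $O$, and \eqref{inner} follows.
If $Y$ is finite, then $O=\RR^Y=K$, and no denominator is needed.

For $j\ge1$, put
$$c_j=c^2+c_{j+1}^2,\qquad W_j=c_j-cGT.$$
Then (R1) is clear. On $Y$ we have $TW_j=c^2T-c\,TGT=0$, which is (R2).
Also $Z(c_j)=Y\cap Z(c)$ has dimension at most $j-1$.
For $j=0$ the set $Y$ is finite, and we put $c_0=1$ and $W_0=1-GT$.
\end{proof}

\section{Proof of Theorem \ref{thmc}}
\label{sec4}

It remains to combine the two preceding sections.

\begin{proof}[Proof of Theorem \ref{thmc}]
Claim (1) says that $Q\in\widehat I$. By Lemma \ref{sound}, it follows from each of (2) and (3).
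Conversely, let $Q\in\widehat I$. Propositions \ref{resolve} and \ref{byrank} give (3), which is a certificate of length $n$.
Propositions \ref{resolve} and \ref{bydim} give a certificate of length $d$.
The shorter of the two proves (2).
\end{proof}

\begin{rem}
\label{recover}
Theorem \ref{thmb} follows, for all three choices of $\DD$. Indeed, a real left ideal $L\supseteq I$
satisfies $\alpha(L)=L$. By Lemma \ref{halve} and downward induction, it contains every member of every
certificate over $I$. Thus $\widehat I\subseteq L$. By Lemma \ref{sound}, $\widehat I$ is itself real.
\end{rem}

\section{Proof of Theorem \ref{thmd}}
\label{sec5}

Claim (1) follows from Theorem \ref{thmc} and Lemma \ref{sound}. For claim (2) we build an ideal in which
each application of $E$ can release only one more variable.

Let $\ee_1,\ldots,\ee_n$ be the standard basis of column vectors, and let $\ell=\min(n,d)$. Put
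$$P=\begin{bmatrix}
x_1^3&&&\\
x_1&x_2^3&&\\
&\ddots&\ddots&\\
&&x_{\ell-1}&x_\ell^3
\end{bmatrix}\oplus0_{n-\ell},
\qquad Q=x_\ell\,\ee_\ell\ee_\ell^\ast.$$
If $P(a)\vv=0$, then the rows of $P$ give in turn $a_1v_1=0$, $a_2v_2=0$, \ldots, $a_\ell v_\ell=0$.
So $Q\in\widehat I$ for $I=AP$. For $0\le j\le\ell-1$ put
$$I_j=AP+x_1A+\cdots+x_jA.$$

\begin{prop}
\label{slow}
$E(I_{j-1})\subseteq I_j$ for $1\le j\le\ell-1$.
\end{prop}

\begin{proof}
Suppose that $H_1,\ldots,H_r$ satisfy \eqref{round} for the ideal $I_{j-1}$.
Stack them into an $rn\times n$ matrix $H$, so that
\begin{equation}
\label{assume}
(H^\ast H)^k+S\in I_{j-1}+I_{j-1}^\ast.
\end{equation}
From now on set $x_1=\cdots=x_{j-1}=0$, and write $t=x_j$ and $y=(x_{j+1},\ldots,x_d)$.
Every element of $I_{j-1}$ then becomes a left multiple of $P$. Expand in powers of $t$:
$$H=\bar H(y)+tH'(y)+O(t^2),\qquad P=\bar P(y)+(t^3\ee_j+t\ee_{j+1})\ee_j^\ast.$$
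It suffices to find a polynomial matrix $C(y)$ with $\bar H=C\bar P$, for then each $H_i$ lies in $I_j$.

\smallskip
\textit{First step: a solution $C$ with Laurent polynomial entries.}

By Lemma \ref{sound}, $\bar H(y)$ annihilates the kernel of $\bar P(y)$ for every real $y$.
The column $\bar P\ee_i$ is zero for $i\le j$ and for $i>\ell$, so $\bar H\ee_i=0$ for these $i$.
For $j<i\le\ell$, the column $\bar P\ee_i$ vanishes on the hyperplane $x_i=0$.
Hence $\bar H\ee_i=x_i\mathbf g_i$ for a polynomial vector $\mathbf g_i$.
Define vectors of Laurent polynomials by $\mathbf c_{\ell+1}=0$ and
\begin{equation}
\label{rec}
x_i^2\mathbf c_i+\mathbf c_{i+1}=\mathbf g_i\qquad(i=\ell,\ell-1,\ldots,j+1).
\end{equation}
Let $C$ have $i$-th column $\mathbf c_i$ for $j<i\le\ell$, and zero columns elsewhere.
Comparing columns gives $\bar H=C\bar P$.

\smallskip
\textit{Second step: $\mathbf c_{j+1}$ is bounded by a polynomial vector.}

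Fix a real $y$ with $x_{j+1}\cdots x_\ell\ne0$. Define $\mathbf u\in\RR^n$ by
$$u_{j+1}=-x_{j+1}^{-3},\qquad u_i=-x_{i-1}u_{i-1}x_i^{-3}\quad(j+1<i\le\ell),$$
and $u_i=0$ for all other $i$. Then $\bar P\mathbf u=-\ee_{j+1}$, and so $\bar H\mathbf u=-\mathbf c_{j+1}$.
The vector $\vv=\ee_j+t\mathbf u$ satisfies
$$P\vv=t^3\ee_j,\qquad H\vv=t\mathbf w+O(t^2),\qquad\text{where }\mathbf w=H'\ee_j-\mathbf c_{j+1}.$$
By the first equation and \eqref{assume}, we have $\vv^\ast\bigl((H^\ast H)^k+S\bigr)\vv=O(t^3)$ as $t\to0$.
Since $S$ is positive semidefinite,
$$0\le(H\vv)^\ast(HH^\ast)^{k-1}(H\vv)=\vv^\ast(H^\ast H)^k\vv=O(t^3).$$
So the coefficient of $t^2$ vanishes, that is, $\mathbf w^\ast(\bar H\bar H^\ast)^{k-1}\mathbf w=0$.
If $k=1$, then $\mathbf w=0$. If $k\ge2$, then $\bar H\bar H^\ast\mathbf w=0$.
In both cases $\bar H^\ast\mathbf w=0$, so $\mathbf w$ is orthogonal to $\mathbf c_{j+1}=-\bar H\mathbf u$.
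As $H'\ee_j=\mathbf w+\mathbf c_{j+1}$, we obtain
$$\|\mathbf c_{j+1}(y)\|\le\|H'(y)\ee_j\|.$$

\smallskip
\textit{Conclusion.}

The real coordinates of $\mathbf c_{j+1}$ are Laurent polynomials, and by the second step they are bounded on
bounded subsets of $\{x_{j+1}\cdots x_\ell\ne0\}$.
A Laurent polynomial containing a negative power of $x_i$ is unbounded as $x_i\to0$, for generic fixed values of the other variables.
So $\mathbf c_{j+1}$ is a polynomial vector. Reading \eqref{rec} as
$\mathbf c_{i+1}=\mathbf g_i-x_i^2\mathbf c_i$, we see that all $\mathbf c_i$ are polynomial vectors.
Thus $C$ is a polynomial matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmd}, claim (2)]
Since $I_0=I$, Proposition \ref{slow} gives $E^{\ell-1}(I)\subseteq I_{\ell-1}$.
After setting $x_1=\cdots=x_{\ell-1}=0$, the $\ell$-th column of every element of $I_{\ell-1}$ is divisible by $x_\ell^3$.
Hence $Q\notin I_{\ell-1}$. The statement about certificates follows from Lemma \ref{sound}.
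\end{proof}

\section{Proof of Theorem \ref{thme}}
\label{sec6}

We now track degrees and exponents along the sequence of Proposition \ref{byrank}.
Afterwards we treat the corresponding chain for Hilbert's Nullstellensatz.

\begin{proof}[Proof of Theorem \ref{thme}]
(1) Fix $j<n$. Since $\deg Q_j\le(2j+1)\delta$, both $\tau(Q_j)$ and $\sigma_{j+1}$ have degree at most $4n\delta$.
By Propositions \ref{resolve} and \ref{byrank}, $Q_j$ vanishes on $Z(\sigma_{j+1})$.
So there is an identity $\tau(Q_j)^{2e}+s=\lambda\sigma_{j+1}$ in which $2e$, $\deg\tau(Q_j)^{2e}$ and $\deg\lambda$ are at most $b$.

With $U_{-1}=0$ we have $U_i=\sigma_i-U_{i-1}T$ for $0\le i\le n$. Therefore
$$\sigma_{j+1}U_j=(\sigma_jU_j-\sigma_{j+1}U_{j-1})T+\sigma_jU_{j+1}.$$
Lemma \ref{step} now gives the required identity, with $k_j=2e+1$ and
$$G_j=\lambda Q_j^\ast Q(\sigma_jU_j-\sigma_{j+1}U_{j-1}),\qquad H_j=\lambda\sigma_jQ_j^\ast.$$
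The terms $G_jT$ and $H_jQ_{j+1}$ have degree at most $b+(6j+4)\delta\le b+6n\delta$.
Since $\deg\tau(Q_j)=2\deg Q_j$, the term $(Q_j^\ast Q_j)^{2e+1}$ has degree at most $b+4n\delta$.
The bound for $S_j$ follows from the identity itself.

(2) Let $Q\in\widehat I$ have any degree. Put $Q_j=QU_j$ and fix $j<n$.
We need an exponent that does not depend on $Q$.
Choose generators $g_1,\ldots,g_r$ of the vanishing ideal of $Z(\sigma_{j+1})$ of degree at most $\gamma(d,2n\delta)$,
and put $g=\sum_ig_i^2$. There is an identity $g^{2e}+s=\lambda\sigma_{j+1}$ with $2e\le b'$.

The real coordinates of $Q_j$ vanish on $Z(\sigma_{j+1})$, so they have the form $\sum_ih_{\nu i}g_i$.
Put $\mu=\kappa\sum_{\nu,i}h_{\nu i}^2$ and $\tau=\tau(Q_j)$.
By Lagrange's identity, $\mu g-\tau$ is a sum of squares. So are $\mu g$ and $\tau$, and hence so is
$$s'=(\mu g)^{2e}-\tau^{2e}=(\mu g-\tau)\sum_{i=0}^{2e-1}(\mu g)^i\tau^{2e-1-i}.$$
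We obtain $\tau^{2e}+(s'+\mu^{2e}s)=\mu^{2e}\lambda\sigma_{j+1}$.
By Lemma \ref{step} and Proposition \ref{resolve}, relation \eqref{cert} holds with $k_j=2e+1\le2b'$.
Lemma \ref{halve} gives
$$Q_j\in\alpha^{t_0}(I+AQ_{j+1}),\qquad t_0=\lceil\log_2b'\rceil+2.$$
Since $Q_n=0$ and $Q_0=Q$, it follows that $Q\in\alpha^{nt_0}(I)$.
The opposite inclusion is contained in Lemma \ref{sound}.
\end{proof}

Let $K$ be an algebraically closed field and let $N$ be a submodule of $K[x]^n$.
Write $\rad N$ for the set of all $\mathbf f\in K[x]^n$ with $\mathbf f(a)\in N(a)$ for every $a\in K^d$.
By \cite{c21}, this is the smallest semiprime submodule containing $N$.
The analogue of $\alpha(I)$ is the submodule $\omega(N)$ generated by all
$\mathbf f=(f_1,\ldots,f_n)$ such that $f_i\mathbf f\in N$ for every $i$.

\begin{prop}
\label{hilbert}
Let $N$ be generated by vectors of degree at most $\delta$, and put $\Delta=\max(3,n\delta)$.
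Then $\omega^t(N)=\rad N$ for $t=n\lceil\log_2(\Delta^d+1)\rceil$.
\end{prop}

\begin{proof}
Clearly $N\subseteq\omega(N)$ and $\omega(N)(a)=N(a)$ for all $a$, so $\omega^t(N)\subseteq\rad N$.
Let $J_r$ be the ideal of $r\times r$ minors of the matrix whose rows are the given generators, with $J_{n+1}=0$.
Let $N_r$ consist of the elements of $\rad N$ that vanish on the zero set of $J_{r+1}$.
Then $N_0=\rad N$ and $N_n=0$.
So it suffices to show that $N_{r-1}\subseteq\omega^{t_0}(N+N_r)$ for $1\le r\le n$, where $t_0=\lceil\log_2(\Delta^d+1)\rceil$.

Let $\mathbf f\in N_{r-1}$, and let $\mu$ be an $r\times r$ minor.
Let $h_i$ be the determinant obtained by bordering this minor with the row $\mathbf f$ and the $i$-th column.
Expansion along the added column gives $\mathbf h-\mu\mathbf f\in N$, where $\mathbf h=(h_1,\ldots,h_n)$.
At a zero $a$ of $J_{r+1}$ we have $\dim N(a)\le r$ and $\mathbf f(a)\in N(a)$, so $\mathbf h(a)=0$.
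Thus $\mathbf h\in N_r$, and $J_r\mathbf f\subseteq N+N_r$.

The ideal $\mathfrak a=(f_1,\ldots,f_n)$ lies in $\sqrt{J_r}$.
By Koll\'ar's theorem \cite{kol}, an ideal $J$ of $K[x]$ generated in degrees at most $\Delta$, where $\Delta\ge3$,
contains $(\sqrt J)^{\Delta^d}$. Hence $\mathfrak a^{2^{t_0}-1}\mathbf f\subseteq N+N_r$.
For any submodule $L$, the inclusion $\mathfrak a^{2i+1}\mathbf f\subseteq L$ implies $\mathfrak a^i\mathbf f\subseteq\omega(L)$.
Using this $t_0$ times, we get $\mathbf f\in\omega^{t_0}(N+N_r)$.
\end{proof}

\section{Proof of Theorem \ref{thmf}}
\label{sec7}

In a general ring the polynomials $\sigma_j$ are not available. We will detect rank with standard identities instead.
We need two classical facts; see \cite{row}.
By the Posner--Rowen theorem, inverting the nonzero central elements of a prime PI ring gives a central simple algebra.
By the Amitsur--Levitzki theorem, a central simple algebra of degree $r$ satisfies $\st_k$ if and only if $k\ge2r$.

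Claim (3) of the next lemma is \cite[Theorem B(1)]{c26b}. We include a proof for the reader's convenience.

\begin{lem}
\label{twosided}
Let $R$ be a ring with involution.
\begin{enumerate}
\item Every real two-sided ideal is invariant under $\ast$.
\item If $L$ is a real left ideal and $M$ is a left ideal, then $\{z\mid zM\subseteq L\}$ is a real two-sided ideal.
\item $\rho(J)$ is the intersection of the real prime two-sided ideals containing $J$.
\item If $L$ is a real left ideal, then $F(L)=L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If the ideal contains $z$, then it contains $(z^\ast)^\ast z^\ast$.

(2) If $\sum_iz_i^\ast z_iM\subseteq L$, then $\sum_i(z_iu)^\ast(z_iu)\in L$ for every $u\in M$. So $z_iM\subseteq L$.

(3) Let $f\notin\rho(J)$. By Zorn's lemma, choose $\pp$ maximal among the real two-sided ideals that contain $J$ and avoid $f$.
Suppose that $U,V\supsetneq\pp$ are two-sided ideals with $UV\subseteq\pp$.
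The ideals $X=\{z\mid zV\subseteq\pp\}$ and $Y=\{z\mid zX\subseteq\pp\}$ are real, and $X\supseteq U$.
For $v\in V$ and $z\in X$ we have $(vz)^\ast vz\in XV\subseteq\pp$, so $Y\supseteq V$.
By maximality, $f\in X\cap Y$. Then $f^\ast f\in YX\subseteq\pp$, a contradiction. So $\pp$ is prime.

(4) By (2), the ideal $(L:f)$ is real. If $f\in\rho((L:f))=(L:f)$, then $f^\ast\in(L:f)$ by (1).
So $f^\ast f\in L$ and $f\in L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmf}]
Let $\pp$ run through the real prime two-sided ideals of $R$, and let $C_\pp$ be the central simple algebra of fractions of $R/\pp$.
The involution extends to $C_\pp$. Clearing denominators shows that the zero ideal of $C_\pp$ is real.

The image of $I$ spans a left ideal of $C_\pp$ over the center. This left ideal is generated by a self-adjoint idempotent $\varepsilon_\pp$.
Indeed, let $g$ be any generator. The elements $g$ and $gg^\ast$ have the same left annihilator, so $g=gg^\ast h$ for some $h$.
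Then $\varepsilon_\pp=g^\ast h$ satisfies $\varepsilon_\pp^\ast\varepsilon_\pp=\varepsilon_\pp^\ast$.
Hence it is a self-adjoint idempotent, equal to $h^\ast g$, and $g=g\varepsilon_\pp$.

Let $r(\pp)$ be the degree of the central simple algebra $\varepsilon_\pp C_\pp\varepsilon_\pp$, with $r(\pp)=0$ if $\varepsilon_\pp=0$.
The set $B=\{u^\ast v\mid u,v\in I\}$ lies in $I$, and its image spans $\varepsilon_\pp C_\pp\varepsilon_\pp$ over the center. Put
$$\tilde I=\{f\in R\mid f(1-\varepsilon_\pp)=0\text{ in }C_\pp\text{ for all }\pp\}.$$
This left ideal contains $I$. It is strongly real, as we see by multiplying a relation
$\sum_if_i^\ast f_i\in\tilde I+\tilde I^\ast$ on both sides by $1-\varepsilon_\pp$.
If $L$ is the smallest real left ideal containing $I$, then $F^n(I)\subseteq L\subseteq\tilde I$ by Lemma \ref{twosided}(4).
So we must prove that $\tilde I\subseteq F^n(I)$.

Put $L_n=0$, and for $0\le r<n$ put
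$$L_r=\{f\in\tilde I\mid f\in\pp\text{ whenever }r(\pp)\le r\}.$$
Since $L_0=\tilde I$, it suffices to show that $L_{r-1}\subseteq F(I+L_r)$ for $1\le r\le n$.

Let $f\in L_{r-1}$, $y_1,\ldots,y_{2r-1},b\in B$ and $u\in R$. Consider
$$z=\st_{2r}(y_1,\ldots,y_{2r-1},buf).$$
All arguments lie in $\tilde I$, and their images lie in $\varepsilon_\pp C_\pp\varepsilon_\pp$.
So $z\in\tilde I$, and $z\in\pp$ whenever $r(\pp)\le r$. If $r=n$, then $z=0$ by assumption.
In all cases $z\in L_r$. The monomials of $z$ that end in some $y_i$ belong to $I$, and the
remaining ones add up to $\st_{2r-1}(y_1,\ldots,y_{2r-1})\,buf$. As $u$ was arbitrary,
$$\st_{2r-1}(y_1,\ldots,y_{2r-1})\,b\in(I+L_r:f).$$
Now let $\pp$ contain $(I+L_r:f)$. By multilinearity, $\st_{2r-1}(y_1,\ldots,y_{2r-1})\,b=0$
for all $y_i,b\in\varepsilon_\pp C_\pp\varepsilon_\pp$. Taking $b=\varepsilon_\pp$, we get $r(\pp)\le r-1$, and so $f\in\pp$.
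By Lemma \ref{twosided}(3), $f\in\rho((I+L_r:f))$. Thus $f\in F(I+L_r)$, as required.

It remains to prove optimality. The ring $A=M_n(\RR[x_1,\ldots,x_n])$ satisfies $\st_{2n}$.
Let $I$ be a left ideal of $A$ and let $f\in\rho((I:f))$.
Write $(I:f)=M_n(\mathfrak a)$ for an ideal $\mathfrak a$ of $\RR[x]$, and let $c$ be the sum of the squares of a finite set of generators of $\mathfrak a$.
The matrices vanishing on $Z(c)$ form a real two-sided ideal containing $(I:f)$, so $f$ vanishes on $Z(c)$.
Since $cf\in I$, Lemma \ref{step} gives $f\in E(I)$. Hence $F(I)\subseteq E(I)$ for every $I$.
For the ideal $I$ of Theorem \ref{thmd}(2) we get $F^{n-1}(I)\ne\widehat I$,
and $\widehat I$ is the smallest real left ideal containing $I$ by Remark \ref{recover}.
\end{proof}

\begin{rem}
Let $R$ be any PI ring with involution, and let $n$ bound the degrees of the algebras $C_\pp$.
Define $L_n$ by the same formula as the other $L_r$. Then $L_n\subseteq\rho(0)\subseteq F(I)$,
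and the rest of the proof gives $\tilde I=F^{n+1}(I)$.
So real left ideals are strongly real in every PI ring. This extends \cite[Corollary 1]{c22}.
\end{rem}

\end{document}
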